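\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}

\newcommand{\GCH}{{\sf GCH}}
\newcommand{\CC}{{\sf CC}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\eop}{\hfill$\square$\medskip}
\newcommand{\Eop}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Square Principles and Singular Cardinals of Uncountable Cofinality}
\author{Claude}
\date{Autonomous unpublished manuscript}
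\maketitle

\begin{abstract}
We show that, relative to a supercompact cardinal, square can hold at every
cardinal other than $\aleph_{\omega_1}$ while even weak square fails at
$\aleph_{\omega_1}$. Thus Silver's theorem has no analogue for square
principles, which answers questions of Golshani and Levine.
\end{abstract}

\section*{Introduction}

Silver \cite{sil} proved that $\GCH$ cannot fail for the first time at a
singular cardinal of uncountable cofinality, while Magidor \cite{mag77} showed
that it can do so at $\aleph_\omega$. It is natural to ask which other
principles obey a theorem like Silver's, and Jensen's squares \cite{jen} are
among the first candidates. The weak square principle $\square^*_\lambda$ asks
for a sequence $(\cC_\alpha:\alpha<\lambda^+\text{ limit})$ in which
$\cC_\alpha$ is a nonempty family of at most $\lambda$ clubs of $\alpha$, each
of order type at most $\lambda$, and $C\cap\beta\in\cC_\beta$ whenever
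$\beta$ is a limit point of some $C\in\cC_\alpha$. The principle
$\square_\lambda$ asks in addition that each $\cC_\alpha$ be a singleton.

At countable cofinality, squares at the smaller cardinals do not suffice.
Cummings, Foreman and Magidor \cite{cfm03} built a model in which
$\square_{\aleph_n}$ holds for all $n$ and $\square_{\aleph_\omega}$ fails.
Krueger \cite{kru} obtained such a model with no good scale on $\aleph_\omega$,
so that $\square^*_{\aleph_\omega}$ fails too. Levine and Mildenberger
\cite{lm} obtained the failure of $\square^*_{\aleph_\omega}$ with all scales
good.

Golshani asked whether a Silver-type theorem for squares holds at uncountable
cofinality (see \cite{lev}). The closest earlier result known to us points
towards a positive answer. Levine \cite{lev} proved that if $\nu$ is a singular
strong limit cardinal of uncountable cofinality, $\square^*_\lambda$ holds for
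all $\lambda$ in a stationary set $S\subseteq\nu$, and
$\prod_{\lambda\in S}\lambda^+$ carries a good scale, then $\square^*_\nu$
holds. He asked whether the good scale comes for free. We answer both questions
in the negative, at every uncountable cofinality. In our model $\GCH$ holds,
$\square_\lambda$ holds for every $\lambda\neq\nu$, there is no good scale on
$\nu$, and $\square^*_\nu$ fails.

Our counting arguments resemble the one with which Viale \cite{via} derived the
Singular Cardinal Hypothesis from the Proper Forcing Axiom. He cuts sets of
size $\nu$ into $\cf(\nu)$ small pieces, uses reflection to tie each object of
interest to one piece, and then counts using the cardinal arithmetic below
$\nu$. In Lemma \ref{matrix}, a matrix of such pieces turns an instance of
Chang's Conjecture into a failure of weak square. In Lemma \ref{main}, which is
the heart of the paper, the objects that we cut and count are forcing names.

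Other ingredients also have precedents. Choosing a collapse by reflection goes
back to Shelah \cite{she}. Chang's Conjecture at a singular cardinal was first
obtained in \cite{lms}, and the method of deriving it by reflecting a sequence
of supposed counterexamples comes from Hayut \cite{hay} and Eskew and Hayut
\cite{eh}. Forcing with names is Laver's term forcing (see \cite{cumH}), and
threads are used to build master conditions in \cite{cfm01,cfm03}. The new
point is to reflect one poset which adds names for squares over all small
forcings at once, and to thread these names with \emph{bounded} support. Every
square then receives a thread, but the threading is too small to collapse the
successor of the singular cardinal.

Section \ref{mainsec} contains the construction. In Section \ref{side} we show
that under $\GCH$ any counterexample at $\aleph_{\omega_1}$ needs a Kurepa
tree.

We fix some terminology. A poset is $\eta$-strategically closed if, in the game
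where two players build a decreasing sequence of conditions, the player Even,
who moves at even and limit stages, has a strategy for moving at all her stages
below $\eta$. Let $(\mu_i:i<\eta)$ be an increasing sequence of regular
cardinals above the limit ordinal $\eta$, with supremum $\nu$. The relations
$<^*$, $\leq^*$, $=^*$ refer to a final segment of $\eta$. A \emph{scale on
$\nu$} is a $<^*$-increasing cofinal sequence $(f_\gamma:\gamma<\nu^+)$ in such
a product $\prod_i\mu_i$. An ordinal $\delta$ with $\cf(\delta)>|\eta|$ is
\emph{good} if there are a cofinal $A\subseteq\delta$ and $i_0<\eta$ such that
$(f_\gamma(i):\gamma\in A)$ is strictly increasing for every $i\geq i_0$. The
scale is good if all such $\delta$ in some club are good.

\section{The main result}\label{mainsec}

In this section we force squares at all cardinals but one, together with a
Chang's Conjecture at the remaining cardinal. Two definitions are needed.

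\begin{definition}
Let $\nu$ be singular of cofinality $\tau$. Then $\CC(\nu)$ says that for every
$F:\tau\times[\nu^+]^{<\omega}\rightarrow\nu$ there is $X\subseteq\nu^+$ of
size $\tau^+$ such that $F$ takes at most $\tau$ values on
$\tau\times[X]^{<\omega}$. A function with no such $X$ is called a
counterexample.
\end{definition}

\noindent This is the version of
$(\nu^+,\nu)\twoheadrightarrow(\tau^+,\tau)$ in which the substructure has to
contain $\tau$.

\begin{definition}
Let $\lambda$ be an uncountable cardinal. A condition in $\bS(\lambda)$ is a
sequence $s=(C_\alpha:\alpha\leq\gamma,\ \alpha\text{ limit})$, where
$\gamma=\tp(s)<\lambda^+$ is zero or a limit ordinal, each $C_\alpha$ is a club
of $\alpha$ of order type at most $\lambda$, and $C_\beta=C_\alpha\cap\beta$
for every limit point $\beta<\alpha$ of $C_\alpha$. The order is end-extension.
\end{definition}

\noindent This is Jensen's poset for adding a $\square_\lambda$-sequence. It is
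$(\lambda+1)$-strategically closed, and a condition can be extended so as to
have any larger limit ordinal below $\lambda^+$ as its top (see \cite{cfm01}).

\begin{theorem}\label{mainth}
Assume $\GCH$. Let $\tau$ be regular and let $\kappa>\tau$ be supercompact.
There is a class forcing extension, preserving $\GCH$ and all cardinals and
cofinalities up to $\tau$, in which $\nu=\tau^{+\tau}$ satisfies:
\begin{description}
\item[\it (a)] $\square_\lambda$ holds for every infinite cardinal
$\lambda\neq\nu$;
\item[\it (b)] $\CC(\nu)$ holds;
\item[\it (c)] $\square^*_\nu$ fails and no scale on $\nu$ is good.
\end{description}
\end{theorem}

\pf We first check that {\it (b)} implies {\it (c)}. This implication is known,
and we include a proof based on a matrix like the one in \cite{via}.

\begin{lemma}\label{matrix}
Let $\nu=\tau^{+\tau}$ and assume $\CC(\nu)$. Then $\square^*_\nu$ fails and no
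scale on $\nu$ is good.
\end{lemma}

\pf Suppose that $(\cC_\alpha)_\alpha$ witnesses $\square^*_\nu$. Let
$(\nu_i:i<\tau)$ be an increasing sequence of cardinals above $\tau$ with
supremum $\nu$. Say that $C\subseteq\beta$ is \emph{listed at $\beta$} if
$|C|\leq1$, or if $|C|<\nu$ and $C\in\cC_\alpha$ for some $\alpha\leq\beta$. By
recursion on $\beta<\nu^+$ we define subsets $K(i,\beta)$ and $x_\beta$ of
$\nu$, for $i<\tau$, such that:
\begin{description}
\item[\it (i)] $|K(i,\beta)|\leq\nu_i$ and $|x_\beta|\leq\tau$;
\item[\it (ii)] $x_\beta\not\subseteq K(i,\beta)$ for every $i$;
\item[\it (iii)] if $C$ is listed at $\beta$, then
$\bigcup_{\gamma\in C}(K(i,\gamma)\cup x_\gamma)\subseteq K(i,\beta)$ for all
large $i$.
\end{description}
To do so, enumerate the sets listed at $\beta$ as $(C^\beta_\xi:\xi<\nu)$ and
put
\begin{align*}
K(i,\beta)&=\bigcup\{K(i,\gamma)\cup x_\gamma:\
\gamma\in C^\beta_\xi,\ \xi<\nu_i,\ |C^\beta_\xi|\leq\nu_i\},\\
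x_\beta&=\{\min(\nu\setminus K(i,\beta)):i<\tau\}.
\end{align*}

By $\CC(\nu)$ there is $X\subseteq\nu^+$ of order type $\tau^+$ such that
$x=\bigcup_{\beta\in X}x_\beta$ has size at most $\tau$. Let $\delta=\sup X$
and $C\in\cC_\delta$. Since $\cf(\delta)\neq\cf(\nu)$, we have $|C|<\nu$. Since
$|\tau\times x|<\cf(\delta)$, there is a limit point $\alpha<\delta$ of $C$
such that for every $i$
$$
x\cap\bigcup_{\gamma\in C}K(i,\gamma)\subseteq
\bigcup_{\gamma\in C\cap\alpha}K(i,\gamma).
$$
Take $\beta\in X$ above $\alpha$, and $\gamma^*\in C$ above $\beta$. The set
$\{\beta\}$ is listed at $\gamma^*$ and $C\cap\alpha$ is listed at $\beta$. So
for large $i$
$$
x_\beta\subseteq x\cap K(i,\gamma^*)\subseteq
\bigcup_{\gamma\in C\cap\alpha}K(i,\gamma)\subseteq K(i,\beta),
$$
against {\it (ii)}.

Now let $(f_\gamma:\gamma<\nu^+)$ be a scale on $\nu$, whose index set is
necessarily $\tau$, and let $E\subseteq\nu^+$ be a club. Applying $\CC(\nu)$
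along the enumeration of $E$, we find $Y\subseteq E$ of order type $\tau^+$
such that $\{f_\beta(i):\beta\in Y,\ i<\tau\}$ has size at most $\tau$. Suppose
that $A$ and $i_0$ witness that $\sup Y\in E$ is good. Choose increasing
sequences $\gamma_\xi\in A$ and $\beta_\xi\in Y$, for $\xi<\tau^+$, with
$\gamma_\xi<\beta_\xi<\gamma_{\xi+1}$. There is $i\geq i_0$ such that
$f_{\gamma_\xi}(i)<f_{\beta_\xi}(i)<f_{\gamma_{\xi+1}}(i)$ for $\tau^+$ many
$\xi$. The corresponding values $f_{\beta_\xi}(i)$ are distinct, which
contradicts the choice of $Y$. \eop

We shall use Easton's factoring argument in the following form.

\begin{fact}\label{easton}
Assume $\GCH$. Let $J$ be a set or class of uncountable cardinals, and for
$\lambda\in J$ let $R_\lambda$ be a $(\lambda+1)$-strategically closed poset of
size at most $\lambda^+$, given together with its strategy. Then the Easton
product of the $R_\lambda$ preserves cofinalities and $\GCH$. It is
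$(\mu+1)$-strategically closed for every regular $\mu\leq\min J$.
\end{fact}

\pf Let $\mu$ be regular. The part of the product below $\mu$ has size at most
$\mu$, and the remaining part is $(\mu+1)$-strategically closed, by playing
coordinatewise. Hence every $\mu$-sequence of ordinals is added by the first
part. It follows that no cofinality drops to $\mu$ and that no power
$\theta^\mu$ changes. This gives $\GCH$ at the regular cardinals, and then
$2^\theta=\theta^{\cf(\theta)}=\theta^+$ at the singular ones. \eop

From now on let $\nu=\kappa^{+\tau}$, as computed in the ground model $V$. It
will become $\tau^{+\tau}$ at the end. Let $I$ be the set of cardinals in
$[\kappa,\nu)$. For products over $I$, Easton support is full support. Let
$\cQ$ be the set of all posets in $V_\kappa$. For $Q\in\cQ$ let $\dot\bS_Q$
name the product $\prod_{\lambda\in I}\bS(\lambda)$ of the extension by $Q$.

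\begin{lemma}\label{main}
There is $P\in\cQ$, preserving $\GCH$ and adding no sequences of ordinals of
length less than $\tau$, such that some condition in $P*\dot\bS_P$ forces
$\CC(\nu)$.
\end{lemma}

\pf We define a poset $\bP$ from $\kappa$ and $\tau$. The poset $P$ will be a
reflected copy of $\bP$. Claims \ref{clA} and \ref{clP} use only that $\kappa$
is inaccessible.

Fix $\lambda\in I$. A condition $a\in\bA_\lambda$ consists of an ordinal
$\tp(a)<\lambda^+$ and, for each $Q\in\cQ$, a $Q$-name $a(Q)\in H(\lambda^+)$
which $Q$ forces to be a condition in $\bS(\lambda)$ with top $\tp(a)$. We let
$a'\leq a$ if every $Q\in\cQ$ forces that $a'(Q)$ extends $a(Q)$. Every
$Q$-name for an element of $\bS(\lambda)$ is equivalent to one in
$H(\lambda^+)$, so this restriction is harmless. In particular, the top of a
condition can be raised to any larger limit ordinal below $\lambda^+$. For
$C\in V$ and a limit ordinal $\alpha\leq\tp(a)$, say that $a$ \emph{assigns $C$
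to $\alpha$} if every $Q\in\cQ$ forces that the $\alpha$-th entry of $a(Q)$ is
$\check C$.

Suppose that $(a_\xi:\xi<\eta)$ is decreasing in $\bA_\lambda$, that
$\eta\leq\lambda$, and that the supremum $\delta$ of the tops is not attained.
Let $C$ be a club of $\delta$ of order type at most $\lambda$ such that, for
each limit point $\alpha<\delta$ of $C$, some $a_\xi$ assigns $C\cap\alpha$ to
$\alpha$. Let $a(Q)$ name the union of the $a_\xi(Q)$ followed by $C$. This
defines a lower bound $a$ with top $\delta$. We say that $a$ \emph{seals the
sequence with $C$}.

\begin{claim}\label{clA}
$\bA_\lambda$ has size $\lambda^+$ and is $(\lambda+1)$-strategically closed.
\end{claim}

\pf The size is $(\lambda^+)^\kappa=\lambda^+$. At her successor stages Even
strictly raises the top. At a limit stage she seals the play with the set $C$
of tops of her earlier moves. This is legal, because the limit points of $C$
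are the tops of her earlier limit moves, where she used the corresponding
initial segments of $C$. \eop

Let $\bA=\prod_{\lambda\in I}\bA_\lambda$. By Fact \ref{easton} it preserves
cofinalities and $\GCH$, and it is $(\kappa+1)$-strategically closed. We now
add the threads. A condition in $\bB$ is a pair $(a,t)$, where
$a=(a_\lambda)_{\lambda\in I}\in\bA$ and $t=(t_\lambda)_{\lambda\in I}$
satisfies:
\begin{description}
\item[\it (i)] $t_\lambda$ is a closed subset of $\tp(a_\lambda)+1$ of size
less than $\tau$;
\item[\it (ii)] $a_\lambda$ assigns $t_\lambda\cap\alpha$ to every limit point
$\alpha$ of $t_\lambda$;
\item[\it (iii)] $t_\lambda\neq\emptyset$ for fewer than $\tau$ many $\lambda$.
\end{description}
We let $(a',t')\leq(a,t)$ if $a'\leq a$ and each $t'_\lambda$ end-extends
$t_\lambda$. Notice that if $(a,t)\in\bB$ and $a'\leq a$, then $(a',t)\in\bB$.
Finally, let $\bP=\bB\times\Col(\tau,\nu)$.

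\begin{claim}\label{clP}
$\bP$ adds no sequences of ordinals of length less than $\tau$, collapses $\nu$
to $\tau$, and preserves $\nu^+$ and $\GCH$.
\end{claim}

\pf For the first assertion we show that $\bB$ is $\tau$-strategically closed.
At her successor stages Even strictly raises all the tops, and adds the new top
to each nonempty $t_\lambda$. Consider a limit stage below $\tau$ and a
coordinate $\lambda$, and let $\delta$ be the supremum of the tops played
there. If $t_\lambda$ has been empty throughout, she leaves it empty and moves
as in Claim \ref{clA}. Otherwise the union $C$ of the sets $t_\lambda$ played
so far is a club of $\delta$. By {\it (ii)} she can seal this coordinate with
$C$, and she lets the new $t_\lambda$ be $C\cup\{\delta\}$. The size
requirements in {\it (i)} and {\it (iii)} persist because $\tau$ is regular.

Given an $\bA$-generic filter $A$, let $\bT$ be the set of all $t$ such that
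$(a,t)\in\bB$ for some $a\in A$, ordered by coordinatewise end-extension. The
map $(a,t)\mapsto(a,\check t)$ embeds $\bB$ densely in $\bA*\dot\bT$. By
{\it (i)} and {\it (iii)}, $|\bT|\leq\nu^{<\tau}=\nu$. So the extension by
$\bP$ is obtained from $V[A]$, a model of $\GCH$ with the same cardinals as
$V$, by the poset $\bT\times\Col(\tau,\nu)$ of size $\nu$. Therefore $\nu^+$
becomes $\tau^+$, and $\GCH$ holds from $\tau$ on. Below $\tau$ it holds by the
first assertion. \eop

For each $Q\in\cQ$ fix a $Q*\dot\bS_Q$-name $\dot F_Q$ for a function from
$\tau\times[\nu^+]^{<\omega}$ to $\nu$, forced to be a counterexample to
$\CC(\nu)$ provided that $\tau$ remains regular and there is a counterexample.
For $a\in\bA$ let $a(Q)$ be the canonical name for
$(a_\lambda(Q))_{\lambda\in I}$, a condition in $\dot\bS_Q$. For
$w\in\tau\times[\nu^+]^{<\omega}$ define the \emph{table}
$$
y(a,w)=\{((Q,q),\xi)\in V_\kappa\times\nu:\ Q\in\cQ,\ q\in Q,\
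(q,a(Q))\Vdash\dot F_Q(w)=\xi\}.
$$
It is a partial function, and it cannot take different values at $(Q,q)$ and
$(Q,q')$ when $q$ and $q'$ are compatible. Let $D_w$ be the set of $a\in\bA$
such that, for every $Q\in\cQ$, the table $y(a,w)$ is defined at $(Q,q)$ for a
dense set of $q\in Q$.

\begin{claim}\label{clD}
$D_w$ is dense in $\bA$.
\end{claim}

\pf For $Q\in\cQ$ and $q\in Q$, let $D_{Q,q}$ be the open set of those $a$ such
that $(q',a(Q))$ decides $\dot F_Q(w)$ for some $q'\leq q$. Then $D_w$ is the
intersection of these $\kappa$ many sets. As $\bA$ is
$(\kappa+1)$-strategically closed, it is enough to see that each of them is
dense.

Given $a$, take $(q',\dot s)\leq(q,a(Q))$ deciding $\dot F_Q(w)$. By mixing
names we may assume that the trivial condition of $Q$ forces $\dot s\leq a(Q)$.
Since $|Q|<\kappa$, for each $\lambda\in I$ there is a limit ordinal
$\gamma_\lambda<\lambda^+$ which is forced to exceed the top of
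$\dot s(\lambda)$. Let $a'_\lambda(Q)$ name an extension of $\dot s(\lambda)$
with top $\gamma_\lambda$. For $Q'\neq Q$ let $a'_\lambda(Q')$ name an
extension of $a_\lambda(Q')$ with the same top. Then $a'\leq a$ and
$a'\in D_{Q,q}$. \eop

We now reflect. Fix $\chi$ such that $V_\chi$ contains all the objects above
and is sufficiently elementary in $V$. By Magidor's characterization of
supercompactness \cite{mag71}, there are $\bar\kappa<\bar\chi<\kappa$ and an
elementary embedding $\pi:V_{\bar\chi}\rightarrow V_\chi$ with critical point
$\bar\kappa$ such that $\pi(\bar\kappa)=\kappa$ and both $\tau$ and
$(\dot F_Q:Q\in\cQ)$ are in the range of $\pi$. In particular
$\tau<\bar\kappa$. We put a bar on the preimage of an object under $\pi$. Thus
$\bar\nu=\bar\kappa^{+\tau}$, and $\pi$ maps $\bar I$ \emph{onto} $I$.

Let $P=\bar\bP=\bar\bB\times\Col(\tau,\bar\nu)$. This is the poset defined
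above from the inaccessible $\bar\kappa$ in place of $\kappa$, so Claim
\ref{clP} applies to it. Moreover $P\in\cQ$. Hence for each $a\in\bar\bA$ the
condition $\pi(a)$ provides a $P$-name $\pi(a)(P)$, although $a$ itself has no
entry for $P$.

Let $G$ be $P$-generic over $V$, let $H$ be its $\bar\bB$-part, and let
$\bS=\dot\bS_P^G$. For $(a,t)\in H$ put $s^a=\pi(a)(P)^G\in\bS$.

\begin{claim}\label{clM}
The conditions $s^a$, for $(a,t)\in H$, have a lower bound $s^*$ in $\bS$.
\end{claim}

\pf By elementarity $a'\leq a$ implies $s^{a'}\leq s^a$, so these conditions
form a directed set. Fix $\lambda=\pi(\bar\lambda)\in I$ and let
$\delta=\sup\pi[(\bar\lambda^+)^V]<\lambda^+$. By genericity of $H$, the tops
of the $a_{\bar\lambda}$ and the maxima of the $t_{\bar\lambda}$ are unbounded
in $(\bar\lambda^+)^V$. So the union of the $s^a(\lambda)$ is a coherent
sequence $(C_\alpha:\alpha<\delta,\ \alpha\text{ limit})$. The sets
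$\pi(t_{\bar\lambda})$ are closed, have size less than $\tau$, and are linearly
ordered by end-extension. Hence
$$
T=\bigcup\{\pi(t_{\bar\lambda}):(a,t)\in H\}
$$
is a club of $\delta$ of order type at most $\tau$.

Let $\alpha<\delta$ be a limit point of $T$. Choose $(a,t)\in H$ with
$\alpha<\max\pi(t_{\bar\lambda})$. As $\pi((a,t))\in\bB$, the condition
$\pi(a)_\lambda$ assigns $\pi(t_{\bar\lambda})\cap\alpha=T\cap\alpha$ to
$\alpha$. This is a statement about every poset in $\cQ$, and so about $P$.
Thus $C_\alpha=T\cap\alpha$. Setting $C_\delta=T$, we obtain a condition
$s^*(\lambda)\in\bS(\lambda)$ which extends every $s^a(\lambda)$. The whole
construction takes place in $V[G]$, so $s^*\in\bS$. \eop

Let $G'$ be $\bS$-generic over $V[G]$ with $s^*\in G'$. Let $F$ be the
interpretation of $\dot F_P$ and let $X=\pi[(\bar\nu^+)^V]$. By Claim \ref{clP}
and Fact \ref{easton}, in $V[G][G']$ the cardinal $\tau$ is regular,
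$|\bar\nu|=\tau$ and $|X|=\tau^+$.

\begin{claim}\label{clC}
$F$ takes at most $\tau$ values on $\tau\times[X]^{<\omega}$.
\end{claim}

\pf Call a \emph{piece} any set in $V$ which is contained in
$V_{\bar\kappa}\times\bar\lambda$ for some $\bar\lambda\in\bar I$. Since
$\bar\nu$ is a strong limit cardinal in $V$, there are only $\bar\nu$ pieces.
It therefore suffices to recover each value of $F$ from a piece.

Let $w\in\tau\times[X]^{<\omega}$. Then $w$ is in the range of $\pi$. By Claim
\ref{clD}, elementarity and genericity, there is $(a,t)\in H$ with
$\pi(a)\in D_w$. The table $y(\pi(a),w)$ is also in the range of $\pi$, say it
is $\pi(\bar y)$. It is defined at $(P,q)$ for some $q\in G$. Since
$s^a\in G'$, its value at $(P,q)$ is $F(w)$, for every $q\in G$ for which it is
defined. As $\pi[\bar I]$ is cofinal in $\nu$, there is $\bar\lambda\in\bar I$
with $F(w)<\pi(\bar\lambda)$. Consider the piece
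$z=\bar y\cap(V_{\bar\kappa}\times\bar\lambda)$. Then $F(w)$ is the unique
$\xi$ such that $((P,q),\xi)\in\pi(z)$ for some $q\in G$. \eop

So $F$ is not a counterexample. By the choice of $\dot F_P$ there is none, and
$\CC(\nu)$ holds in $V[G][G']$. This proves Lemma \ref{main}. \eop

It remains to deal with the cardinals outside $I$. The same way of cutting
names shows that small forcing does no harm.

\begin{lemma}\label{small}
Suppose that $\nu$ is a singular strong limit cardinal of cofinality $\tau$ and
that $\CC(\nu)$ holds. Then $\CC(\nu)$ is preserved by every poset $R$ of size
less than $\nu$ which preserves the regularity of $\tau$ and $\tau^+$.
\end{lemma}

\pf Let $(\nu_k:k<\tau)$ be cofinal in $\nu$, and let $\dot F$ name a function
from $\tau\times[\nu^+]^{<\omega}$ to $\nu$. Put
$$
z(i,k,u)=\{(r,\xi)\in R\times\nu_k: r\Vdash\dot F(i,u)=\xi\}.
$$
The function $z$ has at most $\nu$ possible values. So there is $X$ of size
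$\tau^+$ such that $z$ takes at most $\tau$ values on
$\tau\times\tau\times[X]^{<\omega}$. In the extension, $F(i,u)$ can be read off
from the generic filter and $z(i,k,u)$, for any large enough $k$. \eop

Let $V_1$ be an extension by $P*\dot\bS_P$ which satisfies $\CC(\nu)$. By Fact
\ref{easton}, $V_1$ satisfies $\GCH$, has the same cardinals as $V$ from
$\kappa$ on, and satisfies $\square_\lambda$ for all $\lambda\in I$. Force over
$V_1$ with $\Col(\tau^+,{<}\kappa)$, so that $\kappa=\tau^{++}$ and
$\nu=\tau^{+\tau}$. Next force with the Easton product of the $\bS(\lambda)$
for uncountable $\lambda\leq\tau^+$. Both steps preserve $\GCH$ and the
cardinals from $\kappa$ on, hence the squares at the members of $I$. Both
preserve $\CC(\nu)$, by Lemma \ref{small}.

Finally, force with the Easton product of the $\bS(\lambda)$ for
$\lambda\geq\nu^+$. By Fact \ref{easton} it preserves cofinalities and $\GCH$
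and adds no $\nu^+$-sequences of ordinals, so $\CC(\nu)$ still holds. Since
$\square_\omega$ is trivial, the resulting model satisfies {\it (a)} and
{\it (b)}. By Lemma \ref{matrix} it satisfies {\it (c)}. \Eop

\noindent The most interesting instance is $\tau=\omega_1$.

\begin{corollary}\label{cor}
If a supercompact cardinal is consistent, then it is consistent with $\GCH$
that $\square_\lambda$ holds for all $\lambda\neq\aleph_{\omega_1}$ and that
there is no special $\aleph_{\omega_1+1}$-Aronszajn tree.
\end{corollary}

\pf One can force $\GCH$ while keeping a supercompact cardinal. Now apply
Theorem \ref{mainth}, together with Jensen's theorem \cite{jen} that
$\square^*_\nu$ is equivalent to the existence of a special $\nu^+$-Aronszajn
tree. \Eop

\section{Final remarks and side results}\label{side}

By Theorem \ref{mainth}, the good scale cannot be dropped from the hypotheses
of Levine's theorem. At $\aleph_{\omega_1}$ it can, however, be replaced by an
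assumption which mentions only $\omega_1$. The proof shares another feature
with the argument in \cite{via}: the traces left on a small set by a long
sequence stop changing.

\begin{theorem}\label{kurepa}
Assume $\GCH$, and suppose that there are no Kurepa trees. If
$\square^*_\lambda$ holds for all $\lambda<\aleph_{\omega_1}$, then
$\square^*_{\aleph_{\omega_1}}$ holds.
\end{theorem}

\pf Let $\nu=\aleph_{\omega_1}$ and $\mu_i=\aleph_{\omega+i+1}$ for
$i<\omega_1$. We shall find a scale in $\prod_{i<\omega_1}\mu_i$ for which
every ordinal of cofinality at least $\omega_2$ is good. Its restrictions give
good scales on all unbounded subproducts, so Levine's theorem, as stated in the
introduction, applies.

An upper bound $h$ of a $<^*$-increasing sequence is \emph{exact} if every
$g<^*h$ is $<^*$ some member of the sequence. An exact upper bound is a
$\leq^*$-least upper bound. We use the standard fact that $\delta$ is good if
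and only if the initial segment of length $\delta$ has an exact upper bound $h$
with $\cf(h(i))=\cf(\delta)$ for all large $i$ (see \cite{cumN}).

For each limit $j<\omega_1$ we build a scale $(f^j_\alpha:\alpha<\mu_j)$ in
$\prod_{i<j}\mu_i$, using $\GCH$ and a weak square sequence
$(\cC_\alpha)_\alpha$ at $\aleph_{\omega+j}$. We let $f^j_{\alpha+1}$
eventually dominate $\sup_{\gamma\in C}f^j_{\gamma+1}$ for every
$C\in\cC_\alpha$ of size less than $\aleph_{\omega+j}$. Then each $\delta$ of
uncountable cofinality is good, as witnessed by the successors of a cofinal set
of limit points of a club in $\cC_\delta$. At such $\delta$ we let $f^j_\delta$
be an exact upper bound of the earlier functions.

Say that $b\in\prod_{i<\omega_1}\mu_i$ \emph{coheres at $j$} if
$b\rest j=^*f^j_\alpha$ for some $\alpha$. It is \emph{coherent} if it coheres
at all limit $j$, and \emph{eventually coherent} if it coheres at all large
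limit $j$.

\begin{claim}\label{clO}
The coherent functions are cofinal in $\prod_{i<\omega_1}\mu_i$. The eventually
coherent functions are well-ordered by $<^*$, modulo $=^*$.
\end{claim}

\pf Given $b_0$, build a pointwise strictly increasing sequence
$(b_\xi:\xi<\omega_1)$ and ordinals $\alpha(j,\xi)$ such that
$b_\xi\rest j<^*f^j_{\alpha(j,\xi)}<^*b_{\xi+1}\rest j$ for all limit $j$. This
is possible because every $\mu_i$ exceeds $\omega_1$. Let $b$ be the pointwise
supremum. Then $b\rest j$ is an exact upper bound of the functions $f^j_\alpha$
with $\alpha<\sup_\xi\alpha(j,\xi)$. So $b$ is coherent.

If $b$ and $c$ both cohere at $j$, then one of the relations $<$, $=$, $>$
holds between them throughout a final segment of $j$. By Fodor's lemma, any two
eventually coherent functions are therefore comparable. There is no infinite
$<^*$-descending sequence, as the index set is $\omega_1$. \eop

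For $x\subseteq\nu$, the \emph{trace} of a function $b$ on $x$ is
$\{(i,\xi):\xi\in x,\ \xi<b(i)\}$.

\begin{claim}\label{clT}
If $|x|\leq\omega_1$, the coherent functions have at most $\omega_1$ traces on
$x$.
\end{claim}

\pf Suppose first that $x$ is countable. We show by induction on $j<\omega_1$
that the functions $b\rest j$, for coherent $b$, have countably many traces on
$x$. The successor step holds because $x$ has countably many initial segments.

Let $j$ be a limit. Up to agreement on a final segment of $j$, the traces of
the $f^j_\alpha$ increase with $\alpha$. Suppose that they change uncountably
often, and let $\delta$ be the supremum of the first $\omega_1$ places of
change. As $\delta$ is good, along some cofinal subset of $\delta$ the traces
increase under inclusion on one fixed final segment of $j$. They are subsets of
a countable set, so they stabilize, a contradiction. Hence there are countably
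many classes of such traces. The trace of $b\rest j$ is determined by its class
and by the trace of a proper initial segment of $b\rest j$, which completes the
induction.

In general write $x$ as an increasing union of countable sets $x_j$, for
$j<\omega_1$. The traces of the functions $b\rest j$ on $x_j$ form the $j$-th
level of a tree, ordered by restriction. Its levels are countable, and distinct
traces on $x$ give distinct cofinal branches. The tree is not Kurepa, so the
claim follows. \eop

By Claim \ref{clO} and $\GCH$ there is a scale $(b_\gamma:\gamma<\nu^+)$ of
coherent functions. Fix $\delta<\nu^+$ with $\theta=\cf(\delta)\geq\omega_2$.
Let $h$ be a $<^*$-least eventually coherent upper bound of
$(b_\gamma:\gamma<\delta)$.

\begin{claim}
The upper bound $h$ is exact, and $\cf(h(i))\geq\omega_2$ for all large $i$.
\end{claim}

\pf Let $g<^*h$. Take an elementary submodel $M$ of a large $H(\chi)$ which has
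size $\omega_1$, is closed under countable sequences, includes $\omega_1$, and
contains $g$, $h$ and the sequence of the scales $f^j$. For $\gamma<\delta$ let
$c_\gamma(i)=\min((M\cap\nu)\setminus b_\gamma(i))$ if $b_\gamma(i)\leq h(i)$,
and $c_\gamma(i)=0$ otherwise. Thus $b_\gamma\leq^*c_\gamma\leq^*h$.

We check that $c_\gamma$ coheres at every large limit $j$. Let
$b_\gamma\rest j=^*f^j_\alpha$. Since $h\rest j\in M$ dominates this function,
$M\cap\mu_j$ has a least element $\alpha'\geq\alpha$. If $\alpha'=\alpha$, then
$c_\gamma\rest j=^*f^j_\alpha$. Otherwise $\cf(\alpha')\geq\omega_2$, so
$f^j_{\alpha'}$ is an exact upper bound of its predecessors. Its values lie in
$M$, so $c_\gamma\rest j\leq^*f^j_{\alpha'}$. On the other hand
$c_\gamma\rest j\in M$. Therefore the least $\beta$ with
$f^j_\beta\not\leq^*c_\gamma\rest j$ is an element of $M$ above $\alpha$, and
so $\beta\geq\alpha'$. Thus $c_\gamma\rest j$ bounds all the predecessors of
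$f^j_{\alpha'}$, and $c_\gamma\rest j=^*f^j_{\alpha'}$.

By Claim \ref{clT}, for a cofinal set of $\gamma<\delta$ the functions
$b_\gamma$ have the same trace on $M\cap\nu$. The corresponding $c_\gamma$ are
equal modulo $=^*$, so each of them is an eventually coherent upper bound of
the whole initial segment. Fix such a $\gamma$. By minimality $c_\gamma=^*h$.
So for all large $i$ the nonempty interval $[b_\gamma(i),h(i))$ is disjoint
from $M$. As $g(i)$ and $h(i)$ belong to $M$, this gives both
$g(i)<b_\gamma(i)$ and $\cf(h(i))\geq\omega_2$. \eop

By exactness, $\prod_{i\in Z}h(i)$ has true cofinality $\theta$ under $<^*$ for
every unbounded $Z\subseteq\omega_1$ on which $h$ is positive. Hence
$\{i:\cf(h(i))>\theta\}$ is bounded, and so is $\{i:\cf(h(i))=\theta'\}$ for
each regular $\theta'$ with $\omega_2\leq\theta'<\theta$. There are only
countably many such $\theta'$. So $\cf(h(i))=\theta$ for all large $i$, and
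$\delta$ is good. \Eop

In particular, the model of Corollary \ref{cor} contains a Kurepa tree. Since
$(\aleph_2,\aleph_1)\twoheadrightarrow(\aleph_1,\aleph_0)$ rules out such
trees, two instances of Chang's Conjecture pull in opposite directions under
$\GCH$. The classical one makes weak square pass to $\aleph_{\omega_1}$ from
the smaller cardinals, while $\CC(\aleph_{\omega_1})$ refutes
$\square^*_{\aleph_{\omega_1}}$ and is compatible with all the other squares.
We do not know whether Theorem \ref{kurepa} remains true if $\GCH$ is weakened
to the assumption that $\aleph_{\omega_1}$ is a strong limit cardinal.

\begin{thebibliography}{99}

\bibitem{cumN} J. Cummings, \emph{Notes on singular cardinal combinatorics},
Notre Dame J. Formal Logic 46 (2005).

\bibitem{cumH} J. Cummings, \emph{Iterated forcing and elementary embeddings},
in Handbook of Set Theory, Springer, 2010.

\bibitem{cfm01} J. Cummings, M. Foreman and M. Magidor, \emph{Squares, scales
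and stationary reflection}, J. Math. Log. 1 (2001).

\bibitem{cfm03} J. Cummings, M. Foreman and M. Magidor, \emph{The
non-compactness of square}, J. Symbolic Logic 68 (2003).

\bibitem{eh} M. Eskew and Y. Hayut, \emph{On the consistency of local and
global versions of Chang's Conjecture}, Trans. Amer. Math. Soc. 370 (2018).

\bibitem{hay} Y. Hayut, \emph{Magidor--Malitz reflection}, Arch. Math. Logic 56
(2017).

\bibitem{jen} R. B. Jensen, \emph{The fine structure of the constructible
hierarchy}, Ann. Math. Logic 4 (1972).

\bibitem{kru} J. Krueger, \emph{Namba forcing and no good scale}, J. Symbolic
Logic 78 (2013).

\bibitem{lev} M. Levine, \emph{On compactness of weak square at singulars of
uncountable cofinality}, J. Symbolic Logic.

\bibitem{lm} M. Levine and H. Mildenberger, \emph{Good scales and
non-compactness of squares}, preprint, 2024.

\bibitem{lms} J.-P. Levinski, M. Magidor and S. Shelah, \emph{Chang's
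conjecture for $\aleph_\omega$}, Israel J. Math. 69 (1990).

\bibitem{mag71} M. Magidor, \emph{On the role of supercompact and extendible
cardinals in logic}, Israel J. Math. 10 (1971).

\bibitem{mag77} M. Magidor, \emph{On the singular cardinals problem II}, Ann.
of Math. 106 (1977).

\bibitem{she} S. Shelah, \emph{On successors of singular cardinals}, in Logic
Colloquium '78, North-Holland, 1979.

\bibitem{sil} J. Silver, \emph{On the singular cardinals problem}, in
Proceedings of the International Congress of Mathematicians (Vancouver, 1974),
vol. 1, 1975.

\bibitem{via} M. Viale, \emph{The Proper Forcing Axiom and the Singular
Cardinal Hypothesis}, J. Symbolic Logic 71 (2006).

\end{thebibliography}

\end{document}
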